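\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dyadic tilings by uniform domains]{Dyadic tilings of metric spaces by uniform domains, and the sharp size of their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete geodesic space with a doubling measure has a system of dyadic cubes in which every cube, and every finite connected union of cubes of one generation, is a uniform domain with exterior corkscrews. The boundaries can be given codimension at least $\theta$, for any $\theta<1$. If the lower dimension of the measure exceeds one, we also approximate every continuum by uniform domains whose boundaries are regular of any prescribed codimension $\theta\in(0,1)$. This range is sharp: there is an Ahlfors regular geodesic space with a $1$-Poincar\'e inequality in which every bounded uniform domain has infinite perimeter.
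\end{abstract}

\maketitle

\section{Introduction}

Euclidean space is tiled at every scale by cubes, and each of its domains is exhausted by smooth ones. In metric spaces the usual substitute for a smooth domain is a uniform domain \cite{MS,BHK}. Uniform domains inherit Poincar\'e inequalities and admit Sobolev extensions \cite{BS}, and they are the natural setting for boundary Harnack principles \cite{BM,Hara}. When the boundary is regular of a suitable codimension, there is also a trace theorem \cite{Maly} and a theory of Neumann problems and induced nonlocal operators \cite{CKKSS}. Gibara and Shanmugalingam \cite{GS} showed that weights depending on the distance to the boundary turn unbounded uniform domains into bounded ones. This opened the way to boundary value problems on unbounded domains \cite{GKS,KRST}.

All of these results take a good domain as given. The present paper is about the supply of such domains. Does a general space have non-tangentially accessible (NTA) domains, or uniform domains with regular boundary? Can the boundary have codimension one, as for the Lipschitz and chord-arc domains of $\R^n$? Can the space be tiled by good domains?

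The closest earlier result is due to Rajala \cite{Raj}, who approximated each bounded domain in a doubling quasiconvex space, from inside and outside, by uniform domains. His theorem does not address the exterior or prescribe the size of the boundary. NTA domains have been constructed by explicit computation in certain Carnot groups \cite{CG,MM}. The dyadic cubes of David and Christ \cite{Chr,HK} exist in every doubling space, but they need not be connected. In topology, Bing \cite{Bing} showed that a Peano continuum has nested \emph{brick partitions}, in which the pieces and their pairwise unions are uniformly locally connected. Our main theorem is a scale-invariant form of Bing's theorem.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a complete geodesic space with a doubling measure $\mu$, and let $0<\theta<1$. There are $\delta,c\in(0,1)$ and $C_U\ge1$, depending only on $\theta$ and the doubling constant, with the following property. Given $r_0>0$, put $r_k=\delta^kr_0$. Then for each $k\ge0$ there is a family $\mathcal Q_k$ of pairwise disjoint open sets such that the statements below hold. Here, for $F\subset\mathcal Q_k$, we write $\Om_F$ for the interior of $\bigcup_{Q\in F}\overline Q$.
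\begin{enumerate}
\item The closures of the members of $\mathcal Q_k$ cover $X$, and each member of $\mathcal Q_{k+1}$ lies in a member of $\mathcal Q_k$. Each $Q\in\mathcal Q_k$ satisfies $Q=\Om_{\{Q\}}$ and $B(a,cr_k)\subset Q\subset\overline B(a,3r_k)$ for some $a\in X$.
\item For every $F\subset\mathcal Q_k$, any two points of $\Om_F$ at distance less than $cr_k$ are joined by a $C_U$-uniform curve in $\Om_F$. If $F$ is finite and $\Om_F$ is connected, then $\Om_F$ is $(C_U\#F)$-uniform. In particular, every cube is $C_U$-uniform.
\item If $F\subset\mathcal Q_k$, $\xi\in\partial\Om_F$ and $0<R\le r_k$, then $B(\xi,R)\setminus\overline{\Om_F}$ contains a ball of radius $cR$.
\item Let $S_k=X\setminus\bigcup_{Q\in\mathcal Q_k}Q$. For $x\in X$ and $0<t\le R\le r_k$,
\[
\mu(\{y\in B(x,R):\dist(y,S_k)<t\})\le C_U\,(t/R)^\theta\,\mu(B(x,R)).
\]
\end{enumerate}
\end{theorem}

No Poincar\'e inequality is assumed. If $X$ does support a $p$-Poincar\'e inequality, then by \cite{BS} so does every cube, with constants that do not depend on the cube or its generation. Quasiconvex spaces are covered, up to changes in the constants, by passing to the length metric.

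We say that $\partial\Om$ is \emph{regular of codimension $\theta>0$} if it carries a measure $\nu$ such that
\[
C^{-1}\frac{\mu(B(\xi,r))}{r^\theta}\le\nu(B(\xi,r))\le C\,\frac{\mu(B(\xi,r))}{r^\theta}
\qquad(\xi\in\partial\Om,\ 0<r\le\diam\Om).
\]
This is the boundary hypothesis used in \cite{Maly,CKKSS}.

\begin{theorem}\label{thm:approx}
Let $X$ and $\mu$ be as in Theorem~\ref{thm:main}. Let $K$ be a nonempty compact connected subset of an open set $U\ne X$.
\begin{enumerate}
\item There is a bounded NTA domain $\Om$ with $K\subset\Om\subset\overline\Om\subset U$.
\item Suppose that for some $q>1$ and $C,R_0>0$,
\begin{equation}\label{eq:lower-dim}
\mu(B(x,t))\le C(t/R)^q\mu(B(x,R))\qquad(x\in X,\ 0<t\le R\le R_0).
\end{equation}
Then for each $\theta\in(0,1)$ there is a bounded uniform domain $\Om$, with $K\subset\Om\subset\overline\Om\subset U$, whose boundary is regular of codimension $\theta$.
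\end{enumerate}
\end{theorem}

Condition~\eqref{eq:lower-dim} holds in every Ahlfors regular space of dimension greater than one, and the example $X=\R$ shows that it cannot be dropped. We do not claim exterior corkscrews in part~(2).

One might expect a $1$-Poincar\'e inequality to give the endpoint $\theta=1$. It does not.

\begin{theorem}\label{thm:counter}
There is an unbounded, complete, geodesic, Ahlfors $3$-regular space that supports a $1$-Poincar\'e inequality and in which every nonempty bounded uniform domain has infinite perimeter.
\end{theorem}

This space has no bounded chord-arc domain, and Theorem~\ref{thm:main} fails in it for $\theta=1$. It has a bounded uniform domain with boundary regular of codimension $\theta>0$ if and only if $\theta<1$.

The cubes are small perturbations of additively weighted Voronoi cells. The weights are chosen so that two cells either stay a definite distance apart or are joined by a curve that stays away from all other cells. Removing near-degeneracies of a Euclidean Voronoi diagram by weights is an idea from mesh generation \cite{CDEFT}. Random dyadic cubes with boundary exponent close to one were obtained in \cite{HT}. The boundary in Theorem~\ref{thm:approx}(2) is a Cantor-type set in the spirit of \cite{MaSa}, and the space in Theorem~\ref{thm:counter} is a variant of Laakso's construction \cite{Laa}.

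The plane already illustrates the content of Theorem~\ref{thm:main}(2). Each standard dyadic square is a uniform domain, but a chain of squares whose two ends touch at a corner is not. For our cubes this cannot happen: two cubes that come close to each other are always joined by a passage of definite width that no third cube enters.

\section{Preliminaries}

A curve $\gamma$ from $x$ to $y$ in an open set $\Om\subset X$ is \emph{$C_U$-uniform} if $\ell(\gamma)\le C_Ud(x,y)$ and
\[
\min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le C_U\dist(z,X\setminus\Om)\qquad\text{for all }z\in\gamma.
\]
The set $\Om$ is \emph{$C_U$-uniform} if every pair of its points is joined by such a curve. A uniform domain is \emph{NTA} if there is $c>0$ such that $B(\xi,R)\setminus\overline\Om$ contains a ball of radius $cR$ whenever $\xi\in\partial\Om$ and $0<R\le\diam\Om$.

A set is \emph{$t$-separated} if distinct points of it are at distance at least $t$. It is \emph{$t$-dense} if each point of $X$ is at distance at most $t$ from it. We write $N_t(E)=\{x:\dist(x,E)<t\}$.

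\medskip
\noindent{\bf Standing assumptions:} \emph{In Sections~2--4, $X$ is complete and geodesic, and $\mu$ is a doubling measure that is positive and finite on balls. A constant is called structural if it depends only on the doubling constant.}
\medskip

Thus $X$ is proper. There is a structural $D\ge1$ such that a $t$-separated set has at most $C(R/t)^D$ points in a ball of radius $R\ge t$, and
\begin{equation}\label{eq:mass}
\mu(B(y,t))\ge C^{-1}(t/R)^D\mu(B(x,R))\qquad(y\in B(x,R),\ t\le R).
\end{equation}

Our first lemma fills the gaps between separated sets. Its point is that the loss of separation does not depend on the width of the gaps.

\begin{lemma}\label{lem:fill}
There are structural constants $c_0\in(0,1)$ and $C_0\ge1$ with the following property. Let $(H_a)$ be closed sets at mutual distances at least $s$, whose union $H$ is $t$-dense, where $t\ge s$. Then there are closed sets $L_a\supset H_a$, at mutual distances at least $c_0s$, whose union is $s/2$-dense. Each point of $L_a$ is joined to $H_a$ within $L_a$ by at most $C_0t/s$ geodesic segments of total length at most $C_0t$.
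\end{lemma}

\begin{proof}
Take a maximal $s/2$-separated set $Z\subset X$. Color it with a structural number $N$ of colors so that distinct points of the same color are more than $10s$ apart. The level of $z\in Z$ is $\lfloor\dist(z,H)/s\rfloor$.

Starting from $L_a=H_a$, we proceed in rounds, indexed lexicographically by level and color. In a round, each $z$ of the given level and color is joined by a geodesic $\gamma_z$ to a nearest point of the set built in the earlier rounds. We add $\gamma_z$ to one set $L_a$ that contains this nearest point. The sets remain closed by local finiteness.

Each $\gamma_z$ has length at most $3s$. This is clear if $\dist(z,H)\le3s$. Otherwise, move a distance $2s$ from $z$ along a shortest geodesic to $H$, and take a point of $Z$ within $s/2$ of the point reached. It has lower level than $z$, and so it is already present. There are at most $2Nt/s$ rounds, so the assertion about curves holds with $C_0=6N$. The union of the final sets contains $Z$, and hence is $s/2$-dense.

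It remains to prove separation. Let $N_1$ be a structural bound for the number of geodesics $\gamma_z$ that meet a ball of radius $s$, and put $c_0=2^{-N_1-2}$. Suppose that $x\in L_a$, $y\in L_b$, $a\ne b$, and $d(x,y)<c_0s$. Consider the rounds in which $x$ entered $L_a$ and $y$ entered $L_b$, counting the initial sets as round zero. Distinct geodesics of one round are more than $4s$ apart. So, unless both rounds are zero, one is strictly later, say that of $x$. Then $x$ lies on a geodesic $\gamma_z$ of that round, whose end point $x'$ entered $L_a$ earlier. Since $y$ was present when $x'$ was chosen,
\[
d(x,x')=d(z,x')-d(z,x)\le d(z,y)-d(z,x)\le d(x,y).
\]
Replace $x$ by $x'$ and repeat. Each step at most doubles the distance between the two points and strictly lowers the later of their rounds, so each step uses a new geodesic. During the first $N_1+1$ steps the points stay within distance less than $s$ of the original $x$. The process therefore stops after at most $N_1$ steps. It yields points of $H_a$ and $H_b$ at distance less than $2^{N_1}c_0s<s$, a contradiction.
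\end{proof}

We fix $\kappa=c_0/10$. Let $V$ be a $\kappa r$-separated, $r$-dense set. For weights $w_a\in[0,\kappa r/4]$, $a\in V$, set
\[
f_a=d(\cdot,a)+w_a,\qquad f=\min_{a\in V}f_a\le\tfrac54r.
\]
All these functions are $1$-Lipschitz. Along a geodesic directed towards $a$, the function $f_a$ decreases at unit speed. Hence
\begin{equation}\label{eq:monotone}
f_b-f_a\ \text{ is nondecreasing along each geodesic directed towards }a.
\end{equation}
For distinct $a,b\in V$ we put
\[
g_{ab}(x)=\min\bigl(\{f_e(x):e\in V\setminus\{a,b\}\}\cup\{3r\}\bigr),\qquad
\Phi_{ab}=\min_{X}\bigl(\max\{f_a,f_b\}-g_{ab}\bigr).
\]
The last minimum is attained because $X$ is proper.

\begin{lemma}\label{lem:weights}
There are structural constants $\eta\in(0,\kappa]$ and $C_1$ such that, for each $0<\delta\le1/21$, the weights can be chosen with the following properties.
\begin{enumerate}
\item $|\Phi_{ab}|\ge\eta r$ for all distinct $a,b\in V$.
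\item The set $M=\{x:f_b(x)<f(x)+21\delta r\text{ for at least two }b\in V\}$ satisfies
$\mu(M\cap B(a,2r))\le C_1\delta\,\mu(B(a,2r))$ for all $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the weights independently and uniformly in $[0,\kappa r/4]$.

The function $\max\{f_a,f_b\}-g_{ab}$ exceeds $r$ outside $\overline B(a,4r)\cap\overline B(b,4r)$. So the event $|\Phi_{ab}|<\eta r$ is empty unless $d(a,b)\le8r$, and it depends only on the weights in $\overline B(a,8r)$. Adding $t$ to both $w_a$ and $w_b$ adds exactly $t$ to $\Phi_{ab}$. Integrating along the diagonals of the square of values of $(w_a,w_b)$, we see that the event has probability at most $16\eta/\kappa$.

If $x\in M$, then $|f_b(x)-f_e(x)|<21\delta r$ for two distinct $b,e\in V\cap B(x,3r)$. For fixed $x$ this has probability at most $C\delta$, with $C$ structural. By Fubini's theorem and Markov's inequality, (2) fails at a given $a$ with probability at most $C/C_1$. This event depends only on the weights in $B(a,5r)$.

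Each of these bad events is thus mutually independent of all but at most $\Delta$ others, where $\Delta\ge1$ is structural. Choose $\eta$ and $C_1$ so that each has probability at most $1/(3(\Delta+1))$. By the Lov\'asz local lemma \cite[Chapter~5]{AS}, any finite collection of them can be avoided. They are open subsets of the compact space $[0,\kappa r/4]^V$, by Fatou's lemma in the case of (2). Hence they can all be avoided at once.
\end{proof}

\section{Uniform domain property of $\Om_F$}

In this section we construct the cubes and prove Theorem~\ref{thm:main}. Put $\eps=\eta/10$.

Let $V_0$ be a maximal $r_0$-separated set. Suppose that a $\kappa r_k$-separated, $r_k$-dense set $V_k$ has been chosen, and write $r=r_k$ and $s=r_{k+1}=\delta r$. Choose weights by Lemma~\ref{lem:weights}, and denote the set in part (2) by $M_k$. Points of different generations are always regarded as different indices. For $a\in V_k$ let
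\[
H_a=\{x:f_a(x)+s\le f_b(x)\text{ for all }b\in V_k\setminus\{a\}\}.
\]
These sets are closed, and $H_a\subset\overline B(a,5r/4)$. They are at mutual distances at least $s$, because $f_b-f_a$ is $2$-Lipschitz. By \eqref{eq:monotone}, each geodesic from a point of $H_a$ to $a$ lies in $H_a$.

Let $H=\bigcup_aH_a$. Then
\begin{equation}\label{eq:tie}
x\notin H\quad\Longrightarrow\quad f_b(x)<f(x)+s\ \text{ for at least two }b\in V_k.
\end{equation}
So a ball of radius $\rho\le r$ that misses $H$ lies in $M_k\cap B(a,2r)$ for some $a\in V_k$. By \eqref{eq:mass}, this forces $(\rho/r)^D\le CC_1\delta$. Consequently there is a structural $C_2\ge1$ such that $H$ is $t$-dense with $t=C_2\delta^{1/D}r$, provided that $t<r$. We require that
\begin{equation}\label{eq:delta}
C_0C_2\delta^{1/D}+3\delta\le\eps.
\end{equation}
In particular $t<r$, $\delta\le1/21$ and $a\in H_a$. One more condition on $\delta$ will appear in Lemma~\ref{lem:thin}.

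Lemma~\ref{lem:fill} gives sets $L_a\supset H_a$ at mutual distances at least $10\kappa s$. Let $V_{k+1}$ be a maximal $\kappa s$-separated subset of $\bigcup_aL_a$. It is $s$-dense in $X$, so the induction continues. The points of $V_{k+1}\cap L_a$ are the \emph{children} of $a$. Each $a$ has at least one child, and only finitely many. Each child $a'$ is joined to $a$ by a curve
\[
\sigma_{a'}\subset L_a,\qquad\ell(\sigma_{a'})\le C_0t+\tfrac54r\le2r,
\]
consisting of at most $1+1/\delta$ geodesic segments.

\begin{definition}
For $a\in V_k$, let $P_a$ be the set of limits of sequences $a=a_k,a_{k+1},\dots$ in which each term is a child of the preceding one. For $F\subset V_k$ put
\[
\Om_F=X\setminus\bigcup_{b\in V_k\setminus F}P_b,\qquad Q_a=\Om_{\{a\}},\qquad\mathcal Q_k=\{Q_a:a\in V_k\}.
\]
\end{definition}

The set $P_a$ is compact, lies in $\overline B(a,3r_k)$, and is the union of the sets $P_{a'}$ over the children $a'$ of $a$. The locally finite union $\bigcup_{a\in V_k}P_a$ is closed and is $4r_j$-dense for each $j\ge k$, so it equals $X$. We call the sets $P_a$ closed cubes.

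\begin{lemma}\label{lem:clear}
Let $a,b\in V_k$ be distinct. Then
\begin{gather}
f_a\le f+2\eps r_k\quad\text{on }P_a,\label{eq:near}\\
B(a,\kappa r_k/4)\cap P_b=\emptyset,\qquad\dist(L_a,P_b)\ge\kappa r_{k+1}.\label{eq:clear}
\end{gather}
\end{lemma}

\begin{proof}
A point of $P_a$ is within $3s$ of a child of $a$. By \eqref{eq:delta} it is within $3s+C_0t\le\eps r$ of $H_a$, where $f_a=f$. This gives \eqref{eq:near}.

On $B(a,\kappa r/4)$ we have $f_b-f_a\ge\kappa r/4>2\eps r$. So this ball misses $P_b$, by \eqref{eq:near}.

Finally, suppose that $x\in P_b$, $y\in L_a$ and $d(x,y)<\kappa s$. Choose a child $b'$ of $b$ with $x\in P_{b'}$, and $a'\in V_{k+1}$ with $d(y,a')\le\kappa s$. Applying \eqref{eq:near} in generation $k+1$, we obtain
\[
d(x,b')\le f_{b'}(x)\le f_{a'}(x)+2\eps s\le 2\kappa s+\tfrac14\kappa s+2\eps s<3\kappa s.
\]
Then $\dist(L_a,L_b)\le d(y,b')<4\kappa s$, which is false.
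\end{proof}

We record some consequences. The sets $Q_a$ are open and satisfy $Q_a\subset P_a$. They are disjoint within a generation, and $Q_{a'}\subset Q_a$ for each child $a'$ of $a$. By \eqref{eq:clear}, $B(a,\kappa r_k/4)\subset Q_a$. Hence all descendants of $a$ lie in $Q_a$, and $\overline{Q_a}=P_a$. It follows that $\overline{\Om_F}=\bigcup_{a\in F}P_a$. It also follows that $\Om_F$ is the interior of this union, since for $b\notin F$ each point of $P_b$ is a limit of points of $Q_b$. Our notation therefore agrees with that of Theorem~\ref{thm:main}. The set $S_k$ consists of the points lying in two closed cubes of generation $k$, and so
\[
\partial\Om_F\subset S_k\subset S_{k+1}.
\]

The next lemma is the reason for introducing the weights.

\begin{lemma}\label{lem:door}
Let $a,b\in V_k$ be distinct, with $\dist(P_a,P_b)<\eps r_k$. Then $a$ and $b$ are joined by a curve $\beta_{ab}$ of length at most $6r_k$, consisting of two geodesics, such that
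\[
\dist(\beta_{ab},P_e)\ge4\eps r_k\qquad\text{for all }e\in V_k\setminus\{a,b\}.
\]
\end{lemma}

\begin{proof}
Take $x\in P_a$ with $\dist(x,P_b)<\eps r$. By \eqref{eq:near}, $\max\{f_a(x),f_b(x)\}\le f(x)+4\eps r$. Since $g_{ab}\ge f$, we get $\Phi_{ab}\le4\eps r<\eta r$. Lemma~\ref{lem:weights} now forces $\Phi_{ab}\le-\eta r$. So there is $z\in X$ with
\[
\max\{f_a(z),f_b(z)\}\le g_{ab}(z)-\eta r.
\]
In particular, $z$ is within $3r$ of both $a$ and $b$. Let $\beta_{ab}$ consist of geodesics from $z$ to $a$ and from $z$ to $b$. By \eqref{eq:monotone}, $f_e-f_a\ge\eta r=10\eps r$ on the first of these, while $f_e-f_a\le2\eps r$ on $P_e$ by \eqref{eq:near}. As $f_e-f_a$ is $2$-Lipschitz, this geodesic is at distance at least $4\eps r$ from $P_e$. The second geodesic is treated in the same way.
\end{proof}

We call $a$ and $b$ \emph{adjacent} if they satisfy the hypothesis of Lemma~\ref{lem:door}. The \emph{tracks of generation $k$} are the curves $\sigma_{a'}$ with $a'\in V_{k+1}$ and the curves $\beta_{ab}$ with $a,b\in V_k$ adjacent. The \emph{owner} of $\sigma_{a'}$ is the parent of $a'$, and the owners of $\beta_{ab}$ are $a$ and $b$.

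Given $F\subset V_k$, a track of generation $j\ge k$ is \emph{inner} if each of its owners belongs to $F$ or descends from a member of $F$. The set $X\setminus\Om_F$ is the union of the closed cubes of generation $j$ indexed by the other points of $V_j$. Since $4\eps\ge\kappa\delta$, Lemmas~\ref{lem:clear} and~\ref{lem:door} give
\begin{equation}\label{eq:inner}
\dist(T,X\setminus\Om_F)\ge\kappa\delta r_j\qquad\text{for each inner track $T$ of generation }j.
\end{equation}

\begin{lemma}\label{lem:uniform}
Let $F\subset V_k$, let $x,y\in\Om_F$ be distinct, and put $A=12/(\eps\delta)$. If $d(x,y)<\eps r_k$, then $x$ and $y$ are joined by an $A$-uniform curve in $\Om_F$. If $F$ is finite and connected under adjacency, then they are always joined by an $(A\#F)$-uniform curve. Apart from their end points, these curves consist of inner tracks.
\end{lemma}

\begin{proof}
Suppose first that $\eps r_{j+1}\le d(x,y)<\eps r_j$ with $j\ge k$. Choose $a,b\in V_j$ with $x\in P_a$ and $y\in P_b$. As $x,y\in\Om_F$, both $a$ and $b$ belong to $F$ or descend from it.

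Write $x=\lim a_i$, where $a_j=a$ and $a_{i+1}$ is a child of $a_i$. The tracks $\sigma_{a_{i+1}}$, $i\ge j$, together with $x$, form a curve from $x$ to $a$. Its length from $x$ to any point of the track of generation $i$ is at most $\sum_{l\ge i}2r_l\le3r_i$. Do the same for $y$, and insert $\beta_{ab}$ if $a\ne b$. The resulting curve has length at most $12r_j\le A\,d(x,y)$. A point on one of its tracks of generation $i$ is within length $12r_i$ of an end point. By \eqref{eq:inner} and $\eps\le\kappa$, the curve is $A$-uniform.

If $d(x,y)\ge\eps r_k$, take $j=k$ and join $a$ to $b$ by a chain of at most $\#F-1$ tracks $\beta$ with owners in $F$. The total length is at most $6r_k\#F$, and the same estimates apply with the extra factor $\#F$.
\end{proof}

\begin{lemma}\label{lem:thin}
If $\delta$ is small enough, depending only on $\theta$ and the doubling constant, then for each $Y\subset S_k$ and $j\ge k$,
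\[
\mu(N_{10r_{j+1}}(Y))\le\delta^\theta\mu(N_{10r_j}(Y)).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:clear}, $S_j$ misses each $H_a$, $a\in V_j$. Since $Y\subset S_j$, it follows from \eqref{eq:tie} that $N_{10r_{j+1}}(Y)\subset M_j$. Consider the balls $B(a,2r_j)$, $a\in V_j$, that meet $N_{10r_{j+1}}(Y)$. They cover this set, lie in $N_{10r_j}(Y)$, and have structurally bounded overlap. Summing Lemma~\ref{lem:weights}(2) over them gives the inequality with the factor $C_3\delta$, where $C_3$ is structural. It suffices to require that $C_3\delta^{1-\theta}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was noted after Lemma~\ref{lem:clear}. If $F$ is finite and $\Om_F$ is connected, then $\bigcup_{a\in F}P_a$ is connected, and so $F$ is connected under adjacency. Thus (2) follows from Lemma~\ref{lem:uniform}.

For (3), note that $\xi\in P_b$ for some $b\in V_k\setminus F$. Let $j>k$ be the least index with $4r_j\le R$, so that $r_j>\delta R/4$. Choose a descendant $b'\in V_j$ of $b$ with $\xi\in P_{b'}$. The ball $B(b',\kappa r_j/4)$ lies in $B(\xi,R)\cap Q_b$, which misses $\overline{\Om_F}$.

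For (4), put $Y=S_k\cap B(x,2R)$, and let $i\ge k$ be the least index with $r_i\le R$. Then $r_i\ge\delta R$. If $t>10r_i$, the estimate is trivial once $C_U\ge1/\delta$. Otherwise choose $j\ge i$ with $10r_{j+1}<t\le10r_j$. The set in (4) lies in $N_{10r_j}(Y)$. By Lemma~\ref{lem:thin}, its measure is at most
\[
(r_j/r_i)^\theta\mu(N_{10r_i}(Y))\le\delta^{-2}(t/R)^\theta\mu(B(x,12R)).
\]
The doubling property completes the proof.
\end{proof}

\section{Uniform domains with regular boundary}

All the curves in Lemma~\ref{lem:uniform} run along one fixed system of tracks. We may therefore remove from $\Om_F$ any closed set that keeps a proportionate distance from the inner tracks, and the domain remains uniform. We use this freedom to enlarge the boundary to exactly the required size.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For (1), choose $k$ so large that $6r_k<\dist(K,X\setminus U)$, and let
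\[
F=\{a\in V_k:P_a\cap K\ne\emptyset\},\qquad\Om_0=\Om_F.
\]
Then $K\subset\Om_0\subset\overline{\Om_0}\subset U$. The set $F$ is finite, and it is connected under adjacency because $K$ is connected. By Lemma~\ref{lem:uniform} and Theorem~\ref{thm:main}(3), $\Om_0$ is a bounded NTA domain.

For (2), fix $\theta_1\in(\theta,1)$ and construct $\Om_0$ from cubes with exponent $\theta_1$ and with $r_0\le R_0$. Its boundary is nonempty because $X$ is connected. In what follows, ``cube'' means a closed cube indexed by a member of $F$ or by one of its descendants. Each $S_n$ is a null set by Theorem~\ref{thm:main}(4), so $\mu$ is additive on the cubes of one generation.

Let $m$ be a large integer and put $h=\delta^{2m}$. Until $m$ is fixed, constants $C$ may depend on $\delta$ but not on $m$. Call a cube of generation $n$ \emph{free} if it is at distance at least $r_n$ from every inner track of generation at most $n-m$. Cubes of generation $n$ have diameter at most $6r_n$. So if $7\delta^{m-1}\le\kappa$, then by \eqref{eq:inner} every cube that meets $\partial\Om_0$ is free.

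Let $P$ be a free cube of generation $n$, and consider its descendants of generation $n+2m$. We claim the following.
\begin{itemize}
\item[(a)] Those that meet $\partial\Om_0$ have total measure at most $Ch^{\theta_1}\mu(P)$.
\item[(b)] Each of them has measure at most $Ch^q\mu(P)$.
\item[(c)] Those that are not free have total measure at most $Cm\delta^{m(q-1)}\mu(P)$.
\end{itemize}
Put $t=7r_{n+2m}$. The cubes in (a) lie in $P\cap N_t(S_n)$, so (a) follows from Theorem~\ref{thm:main}(4). Claim (b) follows from \eqref{eq:lower-dim} and doubling.

Since $P$ is free, a descendant that is not free lies in the $t$-neighborhood of a track of some generation $j$ with $n-m<j\le n+m$. Fix such a $j$ and put $\rho=\min\{r_j,r_n\}$, so that $t/\rho\le7\delta^m\le1$. Let $B$ be a ball of radius $\rho$ centered in $P$. The tracks of generation $j$ that meet $2B$ consist of at most $C$ geodesics altogether. Each of these meets $2B$ within a subsegment of length at most $4\rho$. So the part of $B$ within distance $t$ of these tracks is covered by $C\rho/t$ balls of radius $2t$. By \eqref{eq:lower-dim}, its measure is at most $C(t/\rho)^{q-1}\mu(B)$. Cover $P$ by such balls $B$ with bounded overlap, and sum over the balls and over the $2m$ values of $j$. This proves (c).

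We now fix $m$ so large that $h^\theta\le1/2$, the bounds in (a) and (b) are at most $\frac12h^\theta\mu(P)$, and the bound in (c) is at most $\frac12\mu(P)$.

Choose $n_0\ge k$ with $6r_{n_0}<\dist(K,\partial\Om_0)$, and put $n_i=n_0+2mi$. We select families $\mathcal T_i$ of free cubes of generation $n_i$, and masses
\[
\nu(P)=\lambda(P)\,\mu(P)\,r_{n_i}^{-\theta},\qquad\tfrac12\le\lambda(P)\le1\qquad(P\in\mathcal T_i).
\]
Let $\mathcal T_0$ consist of the cubes of generation $n_0$ that meet $\partial\Om_0$, with $\lambda=1$. Given $P\in\mathcal T_i$, select all its descendants of generation $n_{i+1}$ that meet $\partial\Om_0$. Then add free descendants one at a time until the total selected measure $\Sigma_P$ is at least $\lambda(P)h^\theta\mu(P)$. By (a)--(c) this is possible, and
\[
\lambda(P)h^\theta\mu(P)\le\Sigma_P\le2\lambda(P)h^\theta\mu(P).
\]
Give each selected cube $P'$ the mass $\nu(P')=\nu(P)\mu(P')/\Sigma_P$. Then
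\[
\lambda(P')=\lambda(P)h^\theta\mu(P)/\Sigma_P\in[\tfrac12,1],
\]
as required.

The compact set $E=\bigcap_i\bigcup_{P\in\mathcal T_i}P$ contains $\partial\Om_0$, lies in $\overline{\Om_0}$, and misses $K$. The masses define a measure on the branches of the tree of selected cubes, and we push it forward to a measure $\nu$ on $E$. A small ball $B(\xi,r)$ with $\xi\in E$ contains a selected cube of some generation $n_i$ with $r_{n_i}$ comparable to $r$. It meets only boundedly many cubes of that generation. Hence $\nu(B(\xi,r))$ is comparable to $\mu(B(\xi,r))/r^\theta$. After changing the constant, this holds for all $r\le\diam\Om_0$.

Put $\Om=\Om_0\setminus E$. Given an inner track of generation $j$, take the least $i$ with $n_i\ge j+m$. The cubes in $\mathcal T_i$ are free, so the track is at distance at least $r_{n_i}\ge c'r_j$ from $E$, where $c'>0$ does not depend on $j$. Thus \eqref{eq:inner} holds for $\Om$ with a smaller constant, and the proof of Lemma~\ref{lem:uniform} shows that $\Om$ is uniform. Finally, the inner tracks lie in $\Om$ and are dense in $\overline{\Om_0}$. Therefore $\overline\Om=\overline{\Om_0}$ and $\partial\Om=\overline{\Om_0}\setminus\Om=E$.
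\end{proof}

\section{A space without chord-arc domains}

We glue a Cantor set of planes along short horizontal segments. At typical points, the boundary of a set of finite perimeter is almost straight. The segments are placed so that every non-horizontal line narrowly misses one of them, and such a near miss is incompatible with uniformity.

For $k\in\Z$ let $h_k=2^{-k}$ and
\[
D_k=\bigcup_{j\in\Z}h_k\bigl(\sqrt2\,j^2+\Z+[0,\tfrac12]\bigr)\times\{(2j+1)h_k\}\subset\R^2.
\]
This set is closed and $2h_k$-dense. Comparing the heights of the rows, we see that
\begin{equation}\label{eq:rows}
\dist(D_k,D_l)\ge h_l\qquad(k<l).
\end{equation}
Weyl's estimate for quadratic exponential sums is uniform in the lower order coefficients. Together with the Erd\H{o}s--Tur\'an inequality \cite[Chapters~1 and~3]{Mon}, it gives the following fact.
\begin{itemize}
\item[(W)] For each $\eps>0$ there is $J$ with this property. For all $\alpha,\beta\in\R$, the numbers $\alpha j+\beta-\sqrt2j^2$, taken over any $J$ consecutive integers $j$, meet every interval of length $\eps$ modulo one.
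\end{itemize}

Let $\Sigma$ be the group, under coordinatewise addition modulo two, of the sequences $w\in\{0,1\}^\Z$ that vanish for all sufficiently negative indices. Let $e_k$ be its $k$th unit vector, and put
\[
W_k(w)=\{w':w'_j=w_j\text{ for all }j<k\}.
\]
These compact sets form a basis of the topology of $\Sigma$. In this section $\lambda$ is the Haar measure with $\lambda(W_k(w))=h_k$.

Define the distance between $(z,w)$ and $(z',w')$ in $\R^2\times\Sigma$ as the infimum of the lengths of the plane curves from $z$ to $z'$ that meet $D_k$ for every $k$ with $w_k\ne w_k'$. This is a pseudometric. Let $X$ be the associated metric space, $\pi$ the quotient map, and $\mu=\pi_*(dz\,d\lambda)$. By \eqref{eq:rows}, the only identifications are $\pi(z,w)=\pi(z,w+e_k)$ for $z\in D_k$. The projection of $X$ to $\R^2$ is $1$-Lipschitz. The digit $w_k$ is locally constant on the part of $X$ that lies over $\R^2\setminus D_k$.

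We write $\Lip u$ for the pointwise Lipschitz constant of $u$, and put
\[
\Delta_lU(z,w)=U(z,w+e_l)-U(z,w).
\]
Let $W$ be a set obtained by letting the digits in an index set $I$, bounded below, vary while the others are fixed. Decomposing into martingale differences gives
\begin{equation}\label{eq:flip}
\int_W|U-U_W|\,d\lambda\le\sum_{l\in I}\int_W|\Delta_lU|\,d\lambda,
\end{equation}
where $U_W$ is the mean of $U$ over $W$.

\begin{lemma}\label{lem:PI}
The space $X$ is proper, geodesic and Ahlfors $3$-regular, and it supports a $1$-Poincar\'e inequality.
\end{lemma}

\begin{proof}
Making one detour to each $D_l$, $l\ge k$, shows that
\begin{equation}\label{eq:detour}
d(\pi(z,w),\pi(z',w'))\le|z-z'|+8h_k\qquad(w'\in W_k(w)).
\end{equation}
Let $x=\pi(z,w)$ and $r\le h_k<2r$. By \eqref{eq:rows}, at most one $D_{k_0}$ with $k_0<k$ meets the disc $B(z,r)$. Let $W$ be obtained from $w$ by letting the digits $l\ge k$ vary, together with the digit $k_0$ if it exists. Then
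\[
\pi^{-1}(B(x,r))\subset B(z,r)\times W,\qquad\pi(B(z,7r)\times W)\subset B(x,Cr).
\]
Since $\lambda(W)$ is comparable to $r$, this gives $3$-regularity. Since $\pi$ is continuous, it also gives properness. A plane curve that is admissible in the definition of the distance lifts to a curve of the same length in $X$: switch each relevant digit $w_l$ at one of the visits to $D_l$. So $X$ is a proper length space, and hence geodesic.

Let $u$ be Lipschitz on $X$, and put $U=u\circ\pi$ and $g=(\Lip u)\circ\pi$. Then $|\nabla_zU|\le g$ almost everywhere, and $\Delta_lU$ vanishes over $D_l$. Recall that a Lipschitz function $\phi$ on a disc of radius $\rho$, vanishing on a segment of length comparable to $\rho$, satisfies $\int|\phi|\le C\rho\int|\nabla\phi|$. Covering $B(z,r)$ by discs of radius $3h_l$, we obtain for $l\ge k$ that
\[
\int_{B(z,r)\times W}|\Delta_lU|\le Ch_l\int_{B(z,7r)\times W}g.
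\]
For $l=k_0$ we use the single disc $B(z,2r)$, and get the same bound with $r$ in place of $h_l$. Now \eqref{eq:flip}, together with the planar Poincar\'e inequality for $U_W$, yields
\[
\inf_{t\in\R}\int_{B(x,r)}|u-t|\,d\mu\le Cr\int_{B(x,Cr)}\Lip u\,d\mu.
\]
In a complete doubling space this implies the $1$-Poincar\'e inequality for upper gradients \cite{Kei}.
\end{proof}

A bounded Borel set $\Om\subset X$ has \emph{finite perimeter} if there are Lipschitz functions $u_i\to\chi_\Om$ in $L^1(\mu)$ with $\int\Lip u_i\,d\mu$ bounded. In that case it has a finite perimeter measure $\Per$, and the $u_i$ can be chosen so that $\Lip u_i\,d\mu\to\Per$ weakly \cite{Mir}.

We use a theorem of Ambrosio \cite[Section~4]{Amb} on sets of finite perimeter in Ahlfors regular spaces with a $1$-Poincar\'e inequality. For $\Per$-almost every $\xi$ there is $c>0$ such that, for all small $r$,
\begin{equation}\label{eq:ambrosio}
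\begin{gathered}
cr^2\le\Per(B(\xi,r))\le c^{-1}r^2,\\
\min\{\mu(B(\xi,r)\cap\Om),\mu(B(\xi,r)\setminus\Om)\}\ge cr^3.
\end{gathered}
\end{equation}
In particular, the Lebesgue differentiation theorem holds for $\Per$; see \cite[Section~3.4]{HKST}.

\begin{lemma}\label{lem:blowup}
Let $\Om\subset X$ be a bounded set of positive measure and finite perimeter, and put $\chi=\chi_\Om\circ\pi$. There are a point $(z_0,w_0)$, a disc $B^*\subset B(0,\frac12)$, a half $G$ of $B^*$ bounded by a non-horizontal diameter, and a sequence of integers $k\to\infty$ along which the following hold. The disc $z_0+h_kB^*$ meets no $D_j$ with $j<k$, and
\begin{equation}\label{eq:blowup}
\int_{(z_0+h_kB^*)\times W_k(w_0)}|\chi(z,w)-\chi_{z_0+h_kG}(z)|\,dz\,d\lambda=o(h_k^3).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_i$ be as above, and put $U_i=u_i\circ\pi$. Passing to the limit in $\partial_\tau U_i$ shows that, for each unit vector $\tau\in\R^2$, the distribution $\partial_\tau\chi$ is a finite measure on $\R^2\times\Sigma$ with $\pi_*|\partial_\tau\chi|\le\Per$. Write $\pi_*(\nabla_z\chi)=\mathbf n\,\Per$, where $\mathbf n=(n_1,n_2)$ is bounded.

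Let $Z\subset X$ be the set lying over the horizontal lines of dyadic rational height. The map $\pi$ is injective off $\pi^{-1}(Z)$. The measure $\partial_1\chi$ is nonzero, and by slicing along horizontal lines it gives no mass to $\pi^{-1}(Z)$. We can therefore choose a point $\xi=\pi(z_0,w_0)\notin Z$ that satisfies \eqref{eq:ambrosio}, is a $\Per$-Lebesgue point of $\mathbf n$ and of $\chi_Z$, and has $n_1(\xi)\ne0$. Let $\tau$ be a unit vector orthogonal to $\mathbf n(\xi)$. Then $\tau$ is not horizontal, and the measure $\omega=\pi_*|\partial_\tau\chi|+\Per|_Z$ satisfies
\begin{equation}\label{eq:excess}
\omega(B(\xi,r))=o(r^2).
\end{equation}
In the rest of the proof, constants may depend on $\tau$.

We next show that nearby planes see almost the same set. By (W) there is $L$ such that, for each $l$, the parallelograms $\Pi_I=I+[-Lh_l,Lh_l]\tau$ cover the plane as $I$ ranges over the segments of $D_l$. Their overlap is bounded. Let $W=W_k(w_0)$ and $l\ge k$, and consider
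\[
\phi(t)=\int_{I\times W}|\Delta_l\chi(z+t\tau,w)|\,d\mathcal H^1(z)\,d\lambda(w),\qquad|t|<Lh_l.
\]
The essential oscillation of $\phi$ is at most $C|\partial_\tau\chi|(\Pi_I\times W)$. Since $\Delta_lU_i$ vanishes on $I\times W$, for small $\rho>0$ we also have
\[
\frac1\rho\int_0^\rho\phi\,dt\le C\limsup_{i\to\infty}\int_{(I+[0,\rho]\tau)\times W}|\nabla_zU_i|
\le C\Per\bigl(\pi((I+[0,\rho]\tau)\times W)\bigr).
\]
Letting $\rho\to0$ and combining the two bounds, we obtain
\[
\int_{\Pi_I\times W}|\Delta_l\chi|\le Ch_l\bigl(|\partial_\tau\chi|(\Pi_I\times W)+\Per(\pi(I\times W))\bigr).
\]
Note that $\pi(I\times W)\subset Z$. Sum over the parallelograms that meet $B(z_0,h_k)$, and then over $l\ge k$. By \eqref{eq:flip}, \eqref{eq:detour} and \eqref{eq:excess},
\begin{equation}\label{eq:sheets}
\int_{B(z_0,h_k)\times W}|\chi-\chi^W|\le Ch_k\,\omega(B(\xi,Ch_k))=o(h_k^3),
\end{equation}
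where $\chi^W(z)$ is the mean of $\chi(z,\cdot)$ over $W$.

On the unit disc define $\psi_k(\zeta)=\chi^{W_k(w_0)}(z_0+h_k\zeta)$. By \eqref{eq:ambrosio} these functions are bounded in $BV$. By \eqref{eq:excess} the total variation of $\partial_\tau\psi_k$ tends to zero, and by \eqref{eq:sheets} we have $\int\psi_k(1-\psi_k)\to0$.

The height $y_0$ of $z_0$ is not a dyadic rational, so $\dist(y_0,2h_k\Z)\ge h_k/2$ for infinitely many $k\ge0$. For these $k$, the disc $B(z_0,h_k/2)$ meets no $D_j$ with $j<k$, and therefore
\[
\pi^{-1}(B(\xi,h_k/2))\subset B(z_0,h_k/2)\times W_k(w_0).
\]
Along a subsequence of these $k$, the functions $\psi_k$ converge in $L^1$ to the characteristic function of a set of finite perimeter that is invariant in the direction $\tau$. Within $B(0,\frac12)$ this set is a finite union of strips parallel to $\tau$. By \eqref{eq:ambrosio}, both it and its complement have positive area there. Let $B^*$ be a small disc centered on an edge of one of the strips, and let $G$ be the half of $B^*$ inside that strip. Then \eqref{eq:blowup} follows from \eqref{eq:sheets}.
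\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The space $X$ has the required properties by Lemma~\ref{lem:PI}. Suppose that $\Om\subset X$ is a nonempty bounded $C_U$-uniform domain of finite perimeter. Following a uniform curve issuing from $x$, we see that
\begin{equation}\label{eq:density}
\mu(\Om\cap B(x,r))\ge cr^3\qquad(x\in\Om,\ 0<r\le\diam\Om).
\end{equation}
Apply Lemma~\ref{lem:blowup}, and write $B_k=z_0+h_kB^*$, $G_k=z_0+h_kG$ and $W=W_k(w_0)$. Let $\tau=(\tau_1,\tau_2)$ be a unit vector along the diameter bounding $G$, so that $\tau_2\ne0$. We assume that $G$ lies to the left of this diameter; the other case is the same with left and right exchanged.

Put $\eps=1/(100C_U)$. Let $l=k+m$ and $h=h_l$, where $m$ is a large integer that does not depend on $k$. By (W), if $m$ is large enough, then some row of $D_l$ crosses the diameter of $B_k$ at a point $p$ with two properties. First, $B(p,h)\subset B_k$. Second, a segment $I$ of this row has its left end point at distance between $\eps h$ and $2\eps h$ to the right of $p$. Every other segment of $D_l$ is then at distance at least $h/4$ from $p$.

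The set $(G_k\cap B(p,\eps h))\times W$ has measure equal to a fixed multiple of $h_k^3$. So by \eqref{eq:blowup}, for large $k$ it contains a point $(z,w)$ such that $\pi(z,w)$ and $\pi(z,w+e_l)$ both lie in $\Om$. Going to the left end point of $I$ and back shows that these two points are at distance at most $6\eps h$. They are therefore joined by a curve in $\Om$ of length at most $6C_U\eps h$, whose projection stays in $B(p,h/4)$. The digit $w_l$ changes along this curve, so the projection meets $D_l$, and it can only do so in $I$. Thus $\Om$ contains a point $x$ over $I$.

Since $B_k$ meets no $D_j$ with $j<k$, the digits with index less than $k$ do not change over $B_k$. The segment $I$ is at distance at least $|\tau_2|\eps h$ from $G_k$. Hence
\[
\pi^{-1}\bigl(B(x,|\tau_2|\eps h)\bigr)\subset(B_k\setminus G_k)\times W.
\]
By \eqref{eq:blowup}, the part of $\Om$ in this ball has measure $o(h_k^3)$. But its radius is a fixed multiple of $h_k$, which contradicts \eqref{eq:density}.
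\end{proof}

Finally, we justify the remarks that follow Theorem~\ref{thm:counter}. Suppose that a bounded domain $\Om\subset X$ has boundary regular of codimension $\theta\ge1$, or that its boundary satisfies the estimate of Theorem~\ref{thm:main}(4) with $\theta=1$. In either case $\mu(N_t(\partial\Om))\le Ct$ for small $t$. The functions $\min\{1,\dist(\cdot,X\setminus\Om)/t\}$ then show that $\Om$ has finite perimeter, so $\Om$ is not uniform. On the other hand, Theorem~\ref{thm:approx}(2) applies to $X$ with $q=3$ and gives every codimension $\theta\in(0,1)$.

\end{document}
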